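\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\TT{{\mathbb T}}
\def\QQ{{\mathbb Q}} \def\CC{{\mathbb C}} \def\HH{{\mathbb H}}

\begin{document}

\title[Discrete smooth BS-actions]{Discrete smooth actions of solvable Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $BS(1,n)=\langle a,b \mid aba^{-1}=b^n\rangle$, $n\geq 2$, is a non-discrete subgroup of the affine group of the line. In its classical smooth actions, a power of $b$ is the time-one map of a flow rescaled by $a$, and the roots of this power tend to the identity.

We show that smoothness does not force this structure. Every manifold of dimension at least $4$ carries a faithful $C^\infty$ action of $BS(1,n)$ whose image is discrete in the $C^0$ topology. For every finite $r$, the torus $\TT^2$ carries such an action of class $C^r$. These actions do not come from a Lie group, even topologically and after passing to a subgroup of finite index.

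We also construct, for every finite $r$, actions of class $C^r$ of the higher rank lattice $SL(2,\ZZ[1/p])$ on $S^2\times S^1$ that do not virtually extend to $SL(2,\RR)$.
\end{abstract}

\maketitle

\section{Introduction and statements}

A recurring question about a countable subgroup of a Lie group is whether its smooth actions on compact manifolds must come from the ambient group. One of the simplest test cases is the solvable Baumslag--Solitar group $BS(1,n)$, $n\geq 2$, generated by the affine maps $x\mapsto x+1$ and $x\mapsto nx$. An action of this group is a pair $\langle f,h\rangle$ of homeomorphisms with $hfh^{-1}=f^n$.

The map $h$ need not lie in a flow, and $f$ may have a factor of finite order. The natural notion is therefore the following one.

\begin{defi}
An action $\langle f,h\rangle$ {\bf comes from a flow} if there are an integer $m\geq 1$ and a continuous flow $(\varphi_t)$ such that $\varphi_1=f^m$ and $h\varphi_th^{-1}=\varphi_{nt}$ for all $t\in\RR$.
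\end{defi}

In dimension one, differentiability forces this structure. Farb and Franks \cite{FF} observed that the standard action on the line is locally rigid. Burslem and Wilkinson \cite{BW} proved that the faithful analytic actions on the circle are ramified lifts of the standard one. For $C^1$ actions, see Cantwell and Conlon \cite{CC}, Guelman and Liousse \cite{GL1}, and Bonatti, Monteverde, Navas and Rivas \cite{BMNR}: a faithful $C^1$ action on a compact interval with no interior global fixed point is topologically conjugate to an affine one.

Guelman and Liousse \cite{GL2} began the study of actions on surfaces. They proved that $f$ has periodic points whenever the action is on $\TT^2$, and they gave examples that have no finite orbit and are not locally rigid. All their faithful examples come from flows. Further restrictions on surfaces were found by Alonso, Guelman and Xavier \cite{AGX}. In higher dimension there are rigidity theorems of McCarthy \cite{McC} and Asaoka \cite{As} near particular actions, and related results for other abelian-by-cyclic groups \cite{WX,HX}. We know of no earlier differentiable action of $BS(1,n)$ on a closed manifold that does not come from a flow.

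\medskip

This paper constructs such actions. If $\langle f,h\rangle$ comes from a flow, the roots $h^{-j}f^mh^j=\varphi_{1/n^j}$ tend to the identity. Our examples have the opposite property.

\begin{defi}
An action of a group on a manifold $M$ is {\bf discrete} if there are a compact set $K\subset M$ and $c>0$ such that every nontrivial element of the group moves some point of $K$ by at least $c$.
\end{defi}

Equivalently, the action is faithful and its image is discrete in $Homeo(M)$ for the compact-open topology. This property is invariant under topological conjugacy. Our main result is the following.

\begin{theo}\label{smooth}
Let $n\geq 2$ and let $M$ be a smooth manifold of dimension at least $4$. There are compactly supported $C^\infty$ diffeomorphisms $h$ and $f_\varepsilon$ of $M$, $\varepsilon\in\RR$, with $hf_\varepsilon h^{-1}=f_\varepsilon^n$, such that:
\begin{enumerate}
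\item for every $\varepsilon\neq 0$, the action $\langle f_\varepsilon,h\rangle$ of $BS(1,n)$ is discrete;
\item $f_\varepsilon\to f_0$ in the $C^\infty$ topology as $\varepsilon\to 0$, and $\langle f_0,h\rangle$ comes from a $C^\infty$ flow.
\end{enumerate}
\end{theo}

On the torus we obtain every finite regularity, and $h$ has very simple dynamics.

\begin{theo}\label{torus}
Let $n\geq 2$ and $1\leq r<\infty$. There are a real-analytic Morse--Smale diffeomorphism $h$ of $\TT^2$ and $C^r$ diffeomorphisms $f_\varepsilon$, $\varepsilon\in\RR$, with $hf_\varepsilon h^{-1}=f_\varepsilon^n$, such that:
\begin{enumerate}
\item for every $\varepsilon\neq 0$, the action $\langle f_\varepsilon,h\rangle$ of $BS(1,n)$ is discrete;
\item $f_\varepsilon\to f_0$ in the $C^r$ topology as $\varepsilon\to0$, and $\langle f_0,h\rangle$ is the restriction of a real-analytic action of the affine group.
\end{enumerate}
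\end{theo}

\begin{coro}\label{nolie}
Let $\langle f,h\rangle$ be one of the actions of Theorems \ref{smooth} and \ref{torus} with $\varepsilon\neq0$.
\begin{enumerate}
\item For no integers $i,q\geq1$ does the action $\langle f^i,h^q\rangle$ of $BS(1,n^q)$ come from a flow.
\item No subgroup of finite index of the normal subgroup $\ZZ[1/n]$ acts through a continuous action of a connected Lie group.
\end{enumerate}
In particular, coming from a flow is not an open property of $C^\infty$ actions in dimension at least $4$, nor of $C^r$ actions on $\TT^2$.
\end{coro}

For a prime $p$, the group $BS(1,p^2)$ is a subgroup of $SL(2,\ZZ[1/p])$, which is an irreducible lattice in $SL(2,\RR)\times SL(2,\QQ_p)$. Every finite-dimensional real representation of this lattice agrees on a subgroup of finite index with a representation of $SL(2,\RR)$ \cite{Se1}. The nonlinear analogue fails in every finite regularity.

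\begin{theo}\label{lattice}
Let $p$ be a prime, $\Gamma=SL(2,\ZZ[1/p])$ and $1\leq r<\infty$. There are $C^r$ actions $\rho_\varepsilon$ of $\Gamma$ on $S^2\times S^1$, $\varepsilon\in\RR$, such that:
\begin{enumerate}
\item for $\varepsilon\neq0$, the restriction of $\rho_\varepsilon$ to a subgroup of finite index never extends to a continuous action of $SL(2,\RR)$;
\item $\rho_\varepsilon(\gamma)\to\rho_0(\gamma)$ in the $C^r$ topology for each $\gamma\in\Gamma$ as $\varepsilon\to0$, and $\rho_0$ extends to a real-analytic action of $SL(2,\RR)$.
\end{enumerate}
\end{theo}

Non-rigid actions of higher rank lattices in real Lie groups were built by Katok and Lewis \cite{KL} and by Fisher \cite{Fi}. For recent work on $S$-arithmetic lattices having a factor of higher rank, see \cite{GC}.

\medskip

The three proofs share one idea. We conjugate an action that comes from a Lie group by a highly singular map. This map is built from infinitely many smooth pieces, and each element of the group commutes with all the pieces that would destroy its regularity.

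Several ingredients are classical. Conjugating a flow by a map that commutes with one of its times is the basic step of Anosov and Katok \cite{AK}. The series in Section \ref{sectorus} is of Weierstrass type, as in the skew products of \cite{KMY}. The extension of a hyperbolic automorphism of $\TT^2$ to four-dimensional space goes back to Montesinos \cite{Mo}. The deformation in Theorem \ref{lattice} is a bending in the sense of \cite{JM}. The step that gives class $C^\infty$ in Theorem \ref{smooth} is to use a hyperbolic torus to absorb the exponential growth of the times $n^k$.

\medskip

Our results are constructions, and they fall short of a classification. In particular, we do not settle the following questions.
\begin{enumerate}
\item Is there a discrete $C^\infty$ action of $BS(1,n)$ on a closed manifold of dimension $2$ or $3$?
\item Is there, on some closed manifold, a discrete smooth action that preserves a volume form, or one that is real-analytic?
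\item Does the phenomenon of Theorem \ref{lattice} occur in class $C^\infty$ on some closed manifold?
\end{enumerate}

Section \ref{secdef} fixes notation and deduces Corollary \ref{nolie}. Section \ref{sectorus} proves Theorem \ref{torus} and answers a question of \cite{GL2} on product actions. Theorem \ref{smooth} is proved in Section \ref{secsmooth}, and Theorem \ref{lattice} in Section \ref{seclattice}.

\section{Definitions and notations}\label{secdef}

\subsection{The group}

Put $A=\ZZ[1/n]$, so that $BS(1,n)=A\rtimes\ZZ$. Giving an action amounts to giving a homeomorphism $h$ and homeomorphisms $f^t$, $t\in A$, such that
\begin{equation}\label{rel}
f^{t+t'}=f^tf^{t'},\qquad hf^th^{-1}=f^{nt}.
\end{equation}
The generator $f$ is $f^1$. The elements of the group act as the maps $f^th^k$, with $t\in A$ and $k\in\ZZ$.

Every nonzero $t\in A$ can be written uniquely as
\begin{equation}\label{level}
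t=\sigma/n^{l},\qquad l\in\ZZ,\quad n\sigma\in\ZZ,\quad \sigma\notin\ZZ .
\end{equation}
Indeed, $l+1$ is the least integer $j$ with $n^jt\in\ZZ$. We call $l$ the {\bf level} of $t$. Note that $|t|\geq n^{-l-1}$ and $|\sin\pi\sigma|\geq\sin(\pi/n)$. Also $l\geq 0$ if $t\notin\ZZ$.

\subsection{Proof of Corollary \ref{nolie}}

(1) If $\langle f^i,h^q\rangle$ comes from a flow, then for some $m$ the nontrivial elements $h^{-qj}f^{im}h^{qj}=\varphi_{n^{-qj}}$ tend to the identity uniformly on compact sets. This contradicts discreteness.

(2) Suppose that a subgroup $A'\subset A$ of finite index acts through a homomorphism to a connected Lie group $L$ acting continuously on the manifold. Elements of $L$ close to the identity move the points of a given compact set very little. So $A'$ embeds as a discrete subgroup of $L$. A closed solvable subgroup of a connected Lie group is compactly generated (see \cite{HN}). Hence $A'$ is finitely generated, which is false. \hfill$\square$

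\section{Examples of $BS(1,n)$-actions on $\TT^2$}\label{sectorus}

In this section $\TT^2=(\RR\cup\infty)\times(\RR\cup\infty)$, with coordinates $(x,y)$.

\subsection{A compactification of the plane}

Fix an integer $N>2r$ and put $\langle x\rangle=(1+x^2)^{1/2}$. On $\RR^2\subset\TT^2$ we also use the coordinates $(x,w)$, where $w=\langle x\rangle^N y$.

\begin{lemm}\label{extend}
Let $\gamma(x)=ax+t$ with $a>0$, and let $\kappa>0$. Let $c:\RR\to\RR$ be smooth and bounded, with bounded derivatives of all orders. The map
$$(x,w)\longmapsto(\gamma(x),\ \kappa w+\varepsilon c(x))$$
extends to a $C^r$ diffeomorphism of $\TT^2$, which depends continuously on $\varepsilon$ in the $C^r$ topology. For $\varepsilon=0$ the extension is real-analytic.
\end{lemm}

\begin{proof}
In the coordinates $(x,y)$ the map is
$$(x,y)\longmapsto\big(\gamma(x),\ \alpha(x)(\kappa y+\varepsilon\beta(x))\big),\qquad
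\alpha=\frac{\langle x\rangle^N}{\langle\gamma(x)\rangle^{N}},\quad \beta=\frac{c}{\langle x\rangle^{N}}.$$
Use the coordinate $q=1/x$ near $x=\infty$. Then
$$\alpha=\Big(\frac{q^2+1}{q^2+(a+tq)^2}\Big)^{N/2},\qquad \beta=(1+q^2)^{-N/2}\,|q|^Nc(1/q).$$
So $\alpha$ is positive and real-analytic on $\RR\cup\infty$. The $j$-th derivative of $|q|^Nc(1/q)$ is $O(|q|^{N-2j})$, which tends to $0$ for $j\leq r$. So $\beta$ is $C^r$ on $\RR\cup\infty$.

The map is thus a skew product over $\gamma$ whose fibre maps are M\"obius transformations with $C^r$ coefficients. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}

Let $v(x)=1-\cos 2\pi x$. For $t\in A$ put
$$c_t(x)=\sum_{k\in\ZZ}2^{-k}\Big[v\Big(\frac{x+t}{n^k}\Big)-v\Big(\frac{x}{n^k}\Big)\Big].$$
The term of index $k$ vanishes when $t/n^k\in\ZZ$, hence for all but finitely many $k<0$. For $k\geq 0$, this term and each of its derivatives are $O(2^{-k})$. So $c_t$ is smooth and bounded, with bounded derivatives. Termwise we have
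$$c_{t+t'}(x)=c_t(x+t')+c_{t'}(x),\qquad c_{nt}(nx)=\tfrac12c_t(x).$$
It follows that the maps
$$h(x,w)=(nx,\ w/2),\qquad f^t_\varepsilon(x,w)=(x+t,\ w+\varepsilon c_t(x))$$
satisfy \eqref{rel}. By Lemma \ref{extend} they define a $C^r$ action on $\TT^2$, and $f_\varepsilon\to f_0$. For $\varepsilon=0$ this action is the restriction of the real-analytic action $(x,w)\mapsto(ax+t,\ a^{-\log_n2}\,w)$ of the affine group.

\smallskip

The map $h$ acts on the circle $\{x=0\}$ by $y\mapsto y/2$, and on the circle $\{x=\infty\}$ by $y\mapsto y/(2n^N)$. It has four hyperbolic fixed points: the source $(0,\infty)$, the sink $(\infty,0)$, and the saddles $(0,0)$ and $(\infty,\infty)$. The stable separatrices of the saddles come from the source, and the unstable ones go to the sink. All remaining orbits go from the source to the sink. So $h$ is Morse--Smale.

\smallskip

It remains to prove discreteness for $\varepsilon\neq0$. The element $f_\varepsilon^th^k$ acts on the first coordinate by $x\mapsto n^kx+t$. If it is close enough to the identity, evaluation at $x=0$ and $x=1$ gives $k=0$ and $|t|<1$.

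Suppose that $t\neq0$, and write it as in \eqref{level}. Its level $l$ is nonnegative. All the terms of $c_t(0)$ are nonnegative, and the term of index $-l$ gives
$$c_t(0)\geq 2^lv(\sigma)\geq v(1/n)>0 .$$
So $f^t_\varepsilon$ sends $(0,0)$ to a point with $|y|\geq 2^{-N/2}|\varepsilon|\,v(1/n)$. This bound does not depend on $t$, and the action is discrete. \hfill$\square$

\subsection{Product actions}

Guelman and Liousse \cite{GL2} ask whether the action
$$f_0(x,\theta)=(x+1,\theta),\qquad h_0(x,\theta)=(nx,k(\theta))$$
on $(\RR\cup\infty)\times S^1$ is topologically rigid when $k$ is a north-south diffeomorphism. A simpler singular conjugacy shows that in general it is not.

\begin{prop}
Suppose that $k$ is the time-one map of a smooth north-south flow $(k_s)$. Then $\langle f_0,h_0\rangle$ is a $C^\infty$ limit of faithful actions that are not topologically conjugate to it.
\end{prop}

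\begin{proof}
Let $\chi:\RR\to[0,1]$ be smooth, equal to $0$ for $x\leq-1$ and to $1$ for $x\geq1$. Conjugate the action on $\RR\times S^1$ by $(x,\theta)\mapsto(x,k_{\varepsilon\chi(x)}\theta)$. The new generators $f$ and $h$ agree with $f_0$ and $h_0$ for $|x|\geq2$. So they extend smoothly to the torus, and they tend to $f_0$ and $h_0$ as $\varepsilon\to0$.

The $f$-orbit of $(-1,\theta)$ tends to $(\infty,\theta)$ in the past and to $(\infty,k_\varepsilon\theta)$ in the future. These points differ if $\varepsilon\neq0$ and $\theta$ is not fixed by the flow. For $f_0$, the two limits of every orbit coincide.
\end{proof}

\section{Discrete actions of class $C^\infty$}\label{secsmooth}

This section proves Theorem \ref{smooth}. We first describe the construction.

The map $f$ will be supported on the $h$-orbit of a wandering domain $D_0$. On $h^k(D_0)$ it will be a conjugate of the time-$n^{-k}$ map of a flow $S$ of $D_0$. For $k\to+\infty$ these times are small. For $k\to-\infty$ they are large integers. At integer times $S$ translates a family of tori, in a direction that $h^{-1}$ contracts by a factor larger than $n$. So $f$ is smooth. The roots of $f$ involve non-integer times, at which $S$ is not a translation, and $h^{-1}$ expands the difference.

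\medskip

Let $d=\dim M\geq4$. We work in
$$E=S^3\times\RR^{d-4}\times\RR,\qquad\text{with points }(\zeta,y,z),\quad \zeta=(\zeta_1,\zeta_2)\in S^3\subset\CC^2 .$$
Since $S^3\times\RR$ is diffeomorphic to $\RR^4\setminus\{0\}$, the manifold $E$ embeds as an open subset of $M$. All our maps have compact support in $E$, and we extend them by the identity. When $d=4$ the variable $y$ is absent.

From now on $\TT=\RR/\ZZ$. Where $\zeta_1\zeta_2\neq0$, write
$$\zeta_1=\sqrt s\,e^{2\pi ix_1},\qquad \zeta_2=\sqrt{1-s}\,e^{2\pi ix_2},\qquad x=(x_1,x_2)\in\TT^2 .$$
Put $\xi=(s,y)$ and $Q=\{\xi:\ |s-\frac12|<\frac1{10},\ |y|<\frac1{10}\}$. Then $(x,\xi,z)$ are coordinates on an open subset $\TT^2\times Q\times\RR$ of $E$.

\subsection{A hyperbolic torus}

The matrix
$$B_0=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}$$
has the eigenvector $u=(1,\sqrt2-1)$, with eigenvalue $3+2\sqrt2$. Fix a power $B$ of $B_0$ such that
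$$Bu=\lambda u,\qquad \lambda>n .$$
Put $e_2=(0,1)$. It is not proportional to $u$ and $\det B=1$, so $\|B^{-l}e_2\|\to\infty$ as $l\to+\infty$.

\begin{lemm}\label{twist}
There is a $C^\infty$ diffeomorphism $\psi$ of $E$, with compact support in $\{|z|<1\}$, such that
$$\psi(x,\xi,z)=(Bx,\xi,z)\quad\text{on }\ \TT^2\times Q\times(-\tfrac1{10},\tfrac1{10}).$$
\end{lemm}

\begin{proof}
On $\{\zeta_2\neq0\}$ use the coordinates $(x_2,V)$, where
$$V=(\zeta_1,y,z)\in\CC\times\RR^{d-3}=\RR^{d-1},\qquad|\zeta_1|<1 .$$
This chart contains $\TT\times\{|V|<1\}$. Let $R(x_2)\in SO(d-1)$ be the rotation that multiplies $\zeta_1$ by $e^{4\pi ix_2}$ and fixes $(y,z)$.

Since $d-1\geq3$, the fundamental group of $SO(d-1)$ has order $2$. The loop $R$ is a square, so it is null-homotopic. Choose a smooth map $\widetilde R:\TT\times[0,\infty)\to SO(d-1)$ with $\widetilde R(x_2,\nu)=R(x_2)$ for $\nu\leq0.7$ and $\widetilde R(x_2,\nu)=I$ for $\nu\geq0.9$. Put
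$$\psi_1(x_2,V)=\big(x_2,\ \widetilde R(x_2,|V|^2)V\big).$$
This map preserves $x_2$ and $|V|$. It is therefore a diffeomorphism, and its support lies in the compact set $\{|V|^2\leq0.9\}$.

On the region in the statement we have $|V|^2=s+|y|^2+z^2<0.62$. There $\psi_1$ sends $(x_1,x_2)$ to $(x_1+2x_2,x_2)$ and preserves $\xi$ and $z$. Exchanging $\zeta_1$ and $\zeta_2$ gives a diffeomorphism $\psi_2$ that acts on the same region by $(x_1,x_2)\mapsto(x_1,2x_1+x_2)$. A power of $\psi_1\psi_2$ is the required map.
\end{proof}

\subsection{The diffeomorphism $h$}

Choose an increasing diffeomorphism $\tau:(0,2)\to\RR$ such that $\tau(\frac1{10})=0$, $\tau(1)=\frac14$, and
$$\tau(z)=-e^{1/z}\ \text{ near }0,\qquad\tau(z)=e^{1/(2-z)}\ \text{ near }2 .$$
Near each endpoint, every derivative of $\tau$ is the product of $\tau$ and a polynomial in $\log|\tau|$. Hence
\begin{equation}\label{tau}
|\tau^{(j)}|\leq C_j(1+\tau^2)\qquad\text{for all }j\geq1 .
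\end{equation}
The function $1/\tau'$ is flat at $0$ and $2$. So the vector field $Z=\partial_z/\tau'(z)$, extended by zero, is smooth on $\RR$.

Let $\beta(y)$ be smooth, compactly supported, and equal to $1$ for $|y|\leq\frac1{10}$. Let $\eta$ be the time-one map of the vector field $\beta(y)Z$ on $E$, and put
$$h=\eta\circ\psi .$$
On $\TT^2\times Q\times(0,2)$ we use $\tau$ in place of $z$ as the last coordinate. There
$$h(x,\xi,\tau)=\begin{cases}(Bx,\xi,\tau+1)&\text{if }\tau<0,\\ (x,\xi,\tau+1)&\text{if }\tau>\frac14 .\end{cases}$$
For $k\in\ZZ$ put
$$D_k=\TT^2\times Q\times(k+\tfrac13,\ k+\tfrac23).$$
These sets are pairwise disjoint, and $h(D_k)=D_{k+1}$. For $j\geq0$ and $(x,\xi,\tau)\in D_0$,
\begin{equation}\label{powers}
h^j(x,\xi,\tau)=(x,\xi,\tau+j),\qquad h^{-j}(x,\xi,\tau)=(B^{-j}x,\xi,\tau-j).
\end{equation}

\subsection{A flow that is linear at integer times}

Write $D_0=\TT^2\times U$, where $U=Q\times(\frac13,\frac23)$, and denote points of $U$ by $b=(\xi,\tau)$. Fix $b_0=(\xi_0,\frac12)\in U$. Choose smooth functions $a$ and $\theta$ with compact support in $U$, such that $\theta(b_0)=1$ and $a=1$ on the support of $\theta$.

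Fix $\varepsilon\in\RR$. Define a flow $T$ and a diffeomorphism $\Phi$ of $D_0$ by
$$T_t(x,b)=(x+t\,a(b)u,\ b),\qquad\Phi(x,b)=(x+\varepsilon\theta(b)\sin(2\pi x_1)\,e_2,\ b).$$
Let $S_t=\Phi T_t\Phi^{-1}$. Where $\theta\neq0$, the map $T_t$ adds exactly $t$ to $x_1$. Therefore $S_t(x,b)=(x+G_t(x,b),\,b)$, with
\begin{equation}\label{G}
G_t(x,b)=t\,a(b)u+2\varepsilon\,\theta(b)\sin(\pi t)\cos(2\pi x_1+\pi t)\,e_2 .
\end{equation}
In particular,
\begin{equation}\label{integer}
G_t(x,b)=t\,a(b)u\qquad\text{for }t\in\ZZ .
\end{equation}

\subsection{The action}

For $t\in A$ define a bijection $f^t=f^t_\varepsilon$ of $E$ by
$$f^t=h^k\,S_{t/n^k}\,h^{-k}\ \text{ on }D_k,\qquad f^t=\mathrm{id}\ \text{ outside }\bigcup_kD_k .$$
Since $S$ is a flow, $f^{t+t'}=f^tf^{t'}$. On $D_{k+1}$ we have
$$hf^th^{-1}=h^{k+1}S_{nt/n^{k+1}}h^{-k-1}=f^{nt}.$$
So the relations \eqref{rel} hold.

By \eqref{powers}, $f^t$ preserves $\xi$ and $\tau$. On $D_k$ it adds to $x$ the vector
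\begin{equation}\label{F}
F_{t,k}(x,\xi,\tau)=\begin{cases}G_{t/n^k}(x,\xi,\tau-k)&\text{if }k\geq0,\\[2pt] B^{-l}\,G_{tn^l}(B^lx,\xi,\tau+l)&\text{if }k=-l\leq0 .\end{cases}
\end{equation}
Each $F_{t,k}$ is a smooth $\RR^2$-valued function with compact support in $D_k$. We extend it by zero.

\begin{prop}\label{regular}
For each $t\in A$, the map $f^t_\varepsilon$ is a compactly supported $C^\infty$ diffeomorphism. It depends continuously on $\varepsilon$ in the $C^\infty$ topology. The action $\langle f_0,h\rangle$ comes from a $C^\infty$ flow.
\end{prop}

\begin{proof}
Fix $t\in A$ and an order of differentiation $j$. We first estimate $F_{t,k}$ in the coordinates $(x,\xi,\tau)$.

Let $k\geq0$. Both terms of \eqref{G} have $C^j$ norm $O(|t|)$. So $F_{t,k}$ has $C^j$ norm $O(n^{-k})$.

Let $k=-l$, with $l\geq0$ so large that $tn^l\in\ZZ$. This excludes only finitely many $k$. By \eqref{integer} and \eqref{F},
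\begin{equation}\label{absorb}
F_{t,-l}(x,\xi,\tau)=t\,(n/\lambda)^l\,a(\xi,\tau+l)\,u .
\end{equation}
This function does not depend on $x$, and its $C^j$ norm is $O((n/\lambda)^l)$.

In both cases the norm is $O(\mu^{|k|})$, where $\mu=\max(1/n,\,n/\lambda)<1$. On $D_k$ we have $|\tau|\leq|k|+1$. By \eqref{tau} and the chain rule, the $C^j$ norm of $F_{t,k}$ in the smooth coordinates $(x,\xi,z)$ is
$$O\big((1+|k|)^{2j}\mu^{|k|}\big).$$
Hence the series $F_t=\sum_kF_{t,k}$ converges in $C^j$ for every $j$. Its sum is smooth, with compact support in $\TT^2\times Q\times\RR$.

On this open set $f^t(x,\xi,z)=(x+F_t(x,\xi,z),\xi,z)$, and elsewhere $f^t$ is the identity. So $f^t$ is smooth, and so is its inverse $f^{-t}$. The function $F_t$ is affine in $\varepsilon$, which gives the continuous dependence.

If $\varepsilon=0$, then \eqref{integer} and \eqref{absorb} hold for all real $t$. The same formulas then define a flow, with $F_t=tF_1$ and $F_1$ smooth. This flow is smooth and satisfies \eqref{rel} for all real times.
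\end{proof}

\subsection{Discreteness}

\begin{prop}\label{discrete}
If $\varepsilon\neq0$, the action $\langle f_\varepsilon,h\rangle$ is discrete.
\end{prop}

\begin{proof}
Let $K$ be the compact set $\{\xi=\xi_0,\ 0\leq z\leq2\}$. It contains the tori
$$\mathcal T_k=\{\xi=\xi_0,\ \tau=k+\tfrac12\},\qquad k\in\ZZ .$$
On $K$, the distance of $M$ is comparable to the flat distance in the coordinates $(x,z)$, which we use below. Each $f^t$ preserves each $\mathcal T_k$, and $h(\mathcal T_k)=\mathcal T_{k+1}$.

If $k\neq0$, the element $f^th^k$ sends $\mathcal T_0$ to $\mathcal T_k$. The distance between these tori is bounded below independently of $k$. So we only have to consider the maps $f^t$ with $t\neq0$.

Write $t=\sigma/n^l$ as in \eqref{level}. Fix $l_0\geq0$ such that
$$4|\varepsilon|\sin(\pi/n)\,\|B^{-j}e_2\|\geq\tfrac12\qquad\text{for all }j\geq l_0 .$$

\smallskip
\noindent{\bf Case 1: $l\geq l_0$.} By \eqref{G} and \eqref{F}, the map $f^t$ displaces the point $x$ of $\mathcal T_{-l}$ by
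$$\sigma\lambda^{-l}u+2\varepsilon\sin(\pi\sigma)\cos\big(2\pi(B^lx)_1+\pi\sigma\big)\,B^{-l}e_2 .$$
As $x$ varies, the cosine takes all values in $[-1,1]$. So the displacements fill a segment of $\RR^2$ of length at least $\frac12$. Two points of this segment at distance exactly $\frac12$ are still at distance $\frac12$ in $\TT^2$. One of them is therefore at distance at least $\frac14$ from $0$ in $\TT^2$. Thus $f^t$ moves some point of $K$ by at least $\frac14$.

\smallskip
\noindent{\bf Case 2: $l<l_0$.} Then $|t|\geq n^{-l_0}$. Let $k\geq0$ be the least integer such that $|t|/n^k\leq\frac12$. On $\mathcal T_k$, the map $f^t$ adds $t/n^k$ to $x_1$, and
$$\min\big(n^{-l_0},\tfrac1{2n}\big)\leq|t|/n^k\leq\tfrac12 .$$

In both cases the lower bound does not depend on $t$.
\end{proof}

Propositions \ref{regular} and \ref{discrete} prove Theorem \ref{smooth}. \hfill$\square$

\section{Actions of $SL(2,\ZZ[1/p])$}\label{seclattice}

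This section proves Theorem \ref{lattice}. Put $G=SL(2,\RR)$ and $N=r+1$.

\subsection{An analytic action of $G$}

Identify $S^2$ with the complex projective line, and $S^1$ with $\RR\cup\infty$. For $z=[\zeta_1:\zeta_2]\in S^2$ and $g\in G$ put
$$\delta(z)=\frac{\operatorname{Im}(\zeta_1\bar\zeta_2)}{|\zeta|^2},\qquad \alpha_g(z)=\Big(\frac{|\zeta|}{|g\zeta|}\Big)^{2N}.$$
The hyperbolic plane $\HH$ is the hemisphere $\{\delta>0\}$. The numerator of $\delta$ is $G$-invariant, so
\begin{equation}\label{delta}
\delta(gz)^N=\alpha_g(z)\,\delta(z)^N .
\end{equation}
The formula $\rho_0(g)(z,y)=(gz,\ \alpha_g(z)y)$ defines a real-analytic action of $G$ on $S^2\times S^1$.

\begin{lemm}\label{boundary}
Let $F$ be a bounded smooth function on $\HH$ whose derivatives of all orders are bounded for the hyperbolic metric. Then $\delta^NF$, extended by zero, is of class $C^r$ on $S^2$.
\end{lemm}

\begin{proof}
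On $\HH$, the function $\delta$ is comparable to the spherical distance to the equator. A hyperbolic ball of radius one centred at $z$ has spherical size comparable to $\delta(z)$. So the spherical derivatives of $F$ of order $j$ are $O(\delta^{-j})$, and those of $\delta^NF$ are $O(\delta^{N-j})$. They tend to $0$ at the equator for $j\leq r$.
\end{proof}

\subsection{A cocycle}

We use two facts on the action of $\Gamma$ on the Bruhat--Tits tree of $SL(2,\QQ_p)$ \cite[Chapter II]{Se2}.
\begin{itemize}
\item The action has no inversions and is transitive on edges. The stabilizer of a suitable edge $e_0$ is the congruence subgroup $\Gamma_0=\Gamma_0(p)\subset SL(2,\ZZ)$.
\item An element whose trace is not a $p$-adic integer acts as a nontrivial translation along an axis.
\end{itemize}

Orient $e_0$. Let $\phi$ be a smooth $\Gamma_0$-invariant function on $\HH$ with compact support modulo $\Gamma_0$. For an oriented edge $e=ge_0$, $g\in\Gamma$, put $\phi_e=\phi\circ g^{-1}$. For the opposite edge put $\phi_{\bar e}=-\phi_e$.

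For vertices $P$ and $P'$, let $\Sigma(P,P';z)$ be the sum of $\phi_e(z)$ over the oriented edges of the path from $P$ to $P'$. Then, for $\gamma\in\Gamma$,
\begin{align*}
\Sigma(P,P';z)+\Sigma(P',P'';z)&=\Sigma(P,P'';z),\\
\Sigma(\gamma P,\gamma P';\gamma z)&=\Sigma(P,P';z).
\end{align*}
Fix a vertex $o$. Put $c(\gamma,z)=\Sigma(o,\gamma o;\gamma z)$ for $z\in\HH$, and $c(\gamma,z)=0$ for $z\notin\HH$. The two identities give
$$c(\gamma\gamma',z)=c(\gamma,\gamma'z)+c(\gamma',z).$$
Together with \eqref{delta}, this shows that
$$\rho_\varepsilon(\gamma)(z,y)=\Big(\gamma z,\ \alpha_\gamma(z)\big(y+\varepsilon\,\delta(z)^Nc(\gamma,z)\big)\Big)$$
is an action of $\Gamma$.

On $\HH$, the function $c(\gamma,\cdot)$ is a finite sum of terms $\pm\phi\circ g$ with $g\in\Gamma$, so Lemma \ref{boundary} applies to it. The action $\rho_\varepsilon$ is therefore $C^r$, and item (2) of Theorem \ref{lattice} holds for every choice of $\phi$.

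\subsection{Proof of item (1)}

Let
$$\gamma_0=\begin{pmatrix}0&-1\\1&1/p\end{pmatrix}\in\Gamma .$$
Its trace is $1/p$. So it fixes a point $z_0\in\HH$, and it translates along an axis in the tree. In particular it has infinite order.

\begin{lemm}
The function $\phi$ can be chosen so that $c(\gamma_0,z_0)\neq0$.
\end{lemm}

\begin{proof}
Let $P$ be a vertex of the axis. Since $\gamma_0z_0=z_0$, we have $\Sigma(\gamma_0o,\gamma_0P;z_0)=\Sigma(o,P;z_0)$. Therefore
$$c(\gamma_0,z_0)=\Sigma(P,\gamma_0P;z_0)=\sum_{i=1}^L\epsilon_i\,\phi(g_i^{-1}z_0).$$
Here $g_1e_0,\dots,g_Le_0$ are the edges between $P$ and $\gamma_0P$. The sign $\epsilon_i$ is $+1$ if $g_ie_0$ points in the direction of translation, and $-1$ otherwise.

Suppose that $g_j^{-1}z_0=\gamma g_i^{-1}z_0$ with $\gamma\in\Gamma_0$. Then $g=g_j\gamma g_i^{-1}$ fixes $z_0$ and sends $g_ie_0$ to $g_je_0$. The stabilizer of $z_0$ in $G$ is abelian, so $g$ commutes with $\gamma_0$. Hence $g$ preserves the axis and its direction, and $\epsilon_i=\epsilon_j$.

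The orbits of $\Gamma_0$ in $\HH$ are closed and discrete. So we can choose $\phi$ positive on the orbit of $g_1^{-1}z_0$, and zero at the points $g_i^{-1}z_0$ that are not in this orbit. All the nonzero terms of the sum then have the same sign.
\end{proof}

Fix such a function $\phi$, and let $\varepsilon\neq0$. A subgroup of finite index of $\Gamma$ contains $\gamma_0^m$ for some $m\geq1$. This element lies in a compact subgroup of $G$. So there are integers $j_k\to\infty$ such that $\gamma_0^{mj_k}\to I$ in $G$.

On the other hand, $c(\gamma_0^{j},z_0)=j\,c(\gamma_0,z_0)$, and $\alpha_{\gamma_0^j}(z_0)=1$ by \eqref{delta}. Hence
$$\rho_\varepsilon(\gamma_0^{mj_k})(z_0,0)=\big(z_0,\ \varepsilon\,mj_k\,\delta(z_0)^Nc(\gamma_0,z_0)\big)\longrightarrow(z_0,\infty).$$
If the action of the subgroup extended to a continuous action of $G$, these points would tend to $(z_0,0)$. This proves Theorem \ref{lattice}. \hfill$\square$

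\begin{thebibliography}{BMNR}

\bibitem[AGX]{AGX} J. Alonso, N. Guelman and J. Xavier, \emph{Actions of solvable Baumslag--Solitar groups on surfaces with (pseudo-)Anosov elements}, Discrete Contin. Dyn. Syst. 35 (2015).

\bibitem[AK]{AK} D. Anosov and A. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970).

\bibitem[As]{As} M. Asaoka, \emph{Rigidity of certain solvable actions on the sphere}, Geom. Topol. 16 (2012), 1835--1857.

\bibitem[BMNR]{BMNR} C. Bonatti, I. Monteverde, A. Navas and C. Rivas, \emph{Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups}, Math. Z. 286 (2017).

\bibitem[BW]{BW} L. Burslem and A. Wilkinson, \emph{Global rigidity of solvable group actions on $S^1$}, Geom. Topol. 8 (2004), 877--924.

\bibitem[CC]{CC} J. Cantwell and L. Conlon, \emph{An interesting class of $C^1$ foliations}, Topology Appl. 126 (2002).

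\bibitem[FF]{FF} B. Farb and J. Franks, \emph{Groups of homeomorphisms of one-manifolds, I: actions of nonlinear groups}, preprint (2001).

\bibitem[Fi]{Fi} D. Fisher, \emph{Deformations of group actions}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[GC]{GC} S. Gonen Cohen, \emph{Actions of lattices in $p$-adic and $S$-arithmetic groups on manifolds}, arXiv:2607.00697.

\bibitem[GL1]{GL1} N. Guelman and I. Liousse, \emph{$C^1$-actions of Baumslag--Solitar groups on $S^1$}, Algebr. Geom. Topol. 11 (2011).

\bibitem[GL2]{GL2} N. Guelman and I. Liousse, \emph{Actions of Baumslag--Solitar groups on surfaces}, Discrete Contin. Dyn. Syst. 33 (2013), 1945--1964; arXiv:1004.2126.

\bibitem[HN]{HN} K. H. Hofmann and K.-H. Neeb, \emph{The compact generation of closed subgroups of locally compact groups}, J. Group Theory 12 (2009).

\bibitem[HX]{HX} S. Hurtado and J. Xue, \emph{Global rigidity of some abelian-by-cyclic group actions on $\TT^2$}, Geom. Topol. 25 (2021).

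\bibitem[JM]{JM} D. Johnson and J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Birkh\"auser, 1987.

\bibitem[KMY]{KMY} J. Kaplan, J. Mallet-Paret and J. Yorke, \emph{The Lyapunov dimension of a nowhere differentiable attracting torus}, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem[KL]{KL} A. Katok and J. Lewis, \emph{Global rigidity results for lattice actions on tori and new examples of volume-preserving actions}, Israel J. Math. 93 (1996).

\bibitem[McC]{McC} A. McCarthy, \emph{Rigidity of trivial actions of abelian-by-cyclic groups}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem[Mo]{Mo} J. M. Montesinos, \emph{On twins in the four-sphere I}, Quart. J. Math. Oxford 34 (1983).

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $SL_2$}, Ann. of Math. 92 (1970).

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Trees}, Springer, 1980.

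\bibitem[WX]{WX} A. Wilkinson and J. Xue, \emph{Rigidity of some abelian-by-cyclic solvable group actions on $\TT^N$}, Comm. Math. Phys. 376 (2020).

\end{thebibliography}

\end{document}
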